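\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\gn}[1]{[\![{#1}]\!]}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\restricted}{\mathord{\upharpoonright}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

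\begin{document}

\title[The intersection theorem in $\F_p(M;X)$]{The intersection theorem for Lipschitz-free $p$-spaces and for vector coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $0<p\leq 1$ and every complete $p$-metric space $M$, the intersection of the Lipschitz-free $p$-spaces over any family of closed subsets of $M$ is the free $p$-space over their intersection. This holds with coefficients in any normed abelian group, so supports exist in all these spaces, even in those with trivial dual. We then let the admissible coefficients depend on the point. For a Banach space $X$, the closed subspaces of $\F_p(M;X)$ spanned by elements $v\delta(x)$ are stable under intersections if and only if $X$ is finite-dimensional or all points of $M$ other than the base point are isolated. As applications, we describe the closed subspaces of $\F_p(M;\RR^n)$ that are invariant under Lipschitz weights when $M$ is a metric space, and we characterize the $p$-extreme molecules.
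\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-free space $\F(M)$ over a pointed metric space $M$ is generated by an isometric copy $\delta(M)$ of $M$, and it linearizes the Lipschitz maps from $M$ into Banach spaces \cite{GK,Weaver}. Its elements need not be measures, so it is not evident that they live on a definite part of $M$. That they do is the content of the \emph{intersection theorem}: if $M$ is complete, then the closed spans of $\delta(K_i)$, for closed sets $K_i\subset M$, intersect in the closed span of $\delta(\bigcap_iK_i)$. Aliaga and Perneck\'a proved this for bounded $M$ \cite{AP}, and Aliaga, Perneck\'a, Petitjean and Proch\'azka proved it in general \cite[Theorem 2.1]{APPP}. The complex case was recorded in \cite{ACP}. The resulting notion of support has become a basic tool, for instance in the solution of the extreme point problem \cite{APS}.

These proofs work in the dual space and rest on Weaver's description of the weak$^*$ closed ideals of Lipschitz algebras (see \cite[Chapter 7]{Weaver}, and \cite{AACD2} for unbounded spaces). They do not apply to the Lipschitz-free $p$-spaces $\F_p(M)$ of Albiac and Kalton \cite{AK,AACD}, whose natural domain is the class of $p$-metric spaces. For $p<1$ this class produces $L_p[0,1]$, which has no non-zero functionals. When $M$ is a genuine metric space, Albiac and Ansorena have recently shown that the canonical map $\F_p(M)\to\F(M)$ is injective \cite{AA}. Applied to quotients of $M$, their result reduces the scalar intersection theorem to the case $p=1$, but this route is closed for general $p$-metric spaces. Another precedent is due to Adams \cite[Section 5]{Adams}, who defined supports of flat chains in Banach spaces with coefficients in a normed group, and approximated such a chain by polyhedral ones in any $\ep$-neighbourhood of its support.

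In this note we first establish the intersection theorem for all $0<p\leq 1$ and all complete $p$-metric spaces, and in fact for coefficients in any normed abelian group (Theorem \ref{tm:sets}). Thus every element is a limit of finite combinations of points of its support. The proof is short and uses no duality.

Next we strengthen the conclusion. With coefficients in a Banach space $X$, one may prescribe at each point a subspace of admissible coefficients, and not just $\set{0}$ or $X$. We determine exactly when the intersection theorem holds for the subspaces obtained in this way (Theorem \ref{tm:fields}). It always does if $X$ is finite-dimensional, and otherwise it fails as soon as $M$ has an accumulation point other than the base point. The theorem of \cite{APPP} is the case $p=1$, $\dim X=1$. As far as we know, the result is new for $\dim X\geq2$ even when $p=1$.

Two applications follow. We extend Weaver's theorem on ideals to vector coefficients and to $p<1$, which gives a Lipschitz counterpart of Whitney's spectral theorem \cite{Whitney}. We also extend to $p<1$ the description of extreme molecules from \cite{AP,APPP}.

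Several of our tools have well-known ancestors. Cutting along a random level set is the slicing method of geometric measure theory \cite{Fleming,Adams}, and the use of a lattice of Lipschitz functions in Section \ref{sec:sets} is inspired by Weaver's treatment of ideals. Lemma \ref{lm:selection} combines induction on the dimension, as in Shvartsman's work on Lipschitz selections \cite{Shv}, with random partitions in the manner of \cite{CKR,LN}.

\subsection{Notation}

All vector spaces are real. By a \emph{normed group} we mean an abelian group $G$ with a function $\gn{\cdot}$ such that $\gn{g-h}$ is a metric. Let $(M,\rho)$ be a metric space with base point $0$. We denote by $\PP(M;G)$ the group of finitely supported functions $\nu\colon M\setminus\set{0}\to G$, and by $g\delta(x)$ the function with the single value $g$ at $x$. We agree that $g\delta(0)=0$ and $\nu(0)=0$. A \emph{representation} of $\nu$ is a finite sum
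$$
\nu=\sum_jg_j(\delta(x_j)-\delta(y_j)),
$$
its \emph{cost} is $\sum_j\gn{g_j}\rho(x_j,y_j)$, and $\gn{\nu}$ is the infimum of these costs. If the open ball of radius $r$ around $x$ contains neither $0$ nor any point $y\neq x$ with $\nu(y)\neq0$, then
\begin{equation}\label{eq:coefficient}
r\gn{\nu(x)}\leq\gn{\nu}.
\end{equation}
Indeed, for $0<t<r$ the sum of the $\gn{g_j}$ such that exactly one of $x_j,y_j$ is within distance $t$ of $x$ is at least $\gn{\nu(x)}$, and we integrate in $t$. So $\PP(M;G)$ is a normed group. Its completion is denoted $\F(M;G)$, and $\dist$ always refers to $\gn{\cdot}$.

Let $0<p\leq1$. Recall that $d$ is a \emph{$p$-metric} if $\rho=d^p$ is a metric. If $X$ is a $p$-Banach space, for instance a Banach space, we apply the construction to $\rho=d^p$ and $\gn{v}=\norm{v}^p$. The result is a $p$-Banach space $\F_p(M;X)$ with $p$-norm $\norm{\mu}=\gn{\mu}^{1/p}$. For $X=\RR$ it is the Lipschitz-free $p$-space $\F_p(M)$ \cite[Theorem 4.10]{AACD}. For $p=1$ it is $\F(M)\widehat\otimes_\pi X$, whose dual is the space $\Lip_0(M;X^*)$ of Lipschitz maps vanishing at $0$.

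A \emph{field} $E$ assigns a subgroup $E(x)\subset G$ to each $x\in M$, with $E(0)=G$. For $K\subset M$ we put
$$
\PP(E,K)=\set{\nu\in\PP(M;G):\nu(x)\in E(x)\text{ for all }x\notin K}
$$
and write $\F(E,K)$ for its closure in $\F(M;G)$. Adding $0$ to $K$ changes nothing, and we omit $K$ when it is empty. If $E(x)=\set{0}$ for all $x\neq0$, we write $\F_M(K;G)$ in place of $\F(E,K)$. This is the closed subgroup generated by the elements $g\delta(x)$ with $x\in K$.

Finally, $\EE$ denotes expectation, and $C$ denotes constants that may change from one occurrence to the next.

\section{The intersection theorem and supports}\label{sec:sets}

We state the first theorem relative to a field, as this is the form needed later.

\begin{theorem}\label{tm:sets}
Let $M$ be a complete pointed metric space, $G$ a normed group, and $\set{K_i:i\in I}$ a family of closed subsets of $M$. Then, for every field $E$,
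$$
\bigcap_{i\in I}\F(E,K_i)=\F\Big(E,\bigcap_{i\in I}K_i\Big).
$$
In particular, $\bigcap_i\F_M(K_i;G)=\F_M(\bigcap_iK_i;G)$. Thus the intersection theorem holds in $\F_p(M;X)$ for all $0<p\leq1$, all complete $p$-metric spaces $M$ and all $p$-Banach spaces $X$.
\end{theorem}

The idea is to replace closed sets by weights. Fix $E$, and let $\W$ be the set of $1$-Lipschitz functions $w\colon M\to[0,\infty)$ with $w(0)=0$. For $w\in\W$ and $\nu\in\PP(M;G)$ put
$$
\gn{\nu}_w=\inf\Big(\sum_j\gn{g_j}\rho(x_j,y_j)+\sum_k\gn{h_k}w(z_k)\Big),
$$
the infimum being taken over all finite decompositions
\begin{equation}\label{eq:decomposition}
\nu=\sigma+\sum_jg_j(\delta(x_j)-\delta(y_j))+\sum_kh_k\delta(z_k),\qquad\sigma\in\PP(E).
\end{equation}
This function is symmetric, subadditive and bounded by $\gn{\cdot}$, so it extends continuously to $\F(M;G)$. Clearly
\begin{equation}\label{eq:monotone}
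\gn{\mu}_w\leq c\gn{\mu}_{w'}\qquad\text{if }w\leq cw'\text{ and }c\geq1.
\end{equation}
Moreover,
\begin{equation}\label{eq:distance}
\gn{\mu}_w=\dist(\mu,\F(E,K))\qquad\text{if }w=\rho(\cdot,K\cup\set{0}).
\end{equation}
Here the inequality $\leq$ holds because $w$ vanishes on $K$. The other one is obtained by moving each $z_k$ to an almost nearest point of $K\cup\set{0}$.

Restrictions to level sets will play the role that multiplication by Lipschitz functions has in \cite{APPP}. We write $\nu\restricted_B$ for the function equal to $\nu$ on $B$ and to $0$ elsewhere.

\begin{lemma}\label{lm:slicing}
Let $u,w,w'\in\W$, let $t$ be uniformly distributed in $[\frac14,\frac12]$, and put $A_t=\set{x:u(x)\geq tw(x)}$. Suppose that either $B_t=A_t$ for all $t$ or $B_t=M\setminus A_t$ for all $t$, and that $w\leq4w'$ on every $B_t$. Then
$$
\EE\gn{\nu\restricted_{B_t}}_w\leq13\gn{\nu}_{w'}\qquad\text{for all }\nu\in\PP(M;G).
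$$
\end{lemma}

\begin{proof}
We restrict each term of \eqref{eq:decomposition} to $B_t$ and estimate it in $\gn{\cdot}_w$. The restriction of $\sigma$ stays in $\PP(E)$, and a term $h\delta(z)$ contributes at most $4\gn{h}w'(z)$.

Consider a term $g(\delta(x)-\delta(y))$, where we may assume $w(x)\geq w(y)$. It contributes at most $\gn{g}w(x)$ if $B_t$ contains exactly one of $x,y$, and at most $\gn{g}\rho(x,y)$ otherwise. In the first case the $\frac32$-Lipschitz function $u-tw$ is non-negative at one of the two points and negative at the other, so
$$
\abs{u(x)-tw(x)}\leq\tfrac32\rho(x,y).
$$
If $w(x)>0$, this has probability at most $12\rho(x,y)/w(x)$. Hence the expected contribution of the term is at most $13\gn{g}\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sets}]
Only the inclusion $\subset$ needs proof. Let $\mu\in\bigcap_i\F(E,K_i)$ and
$$
\W_\mu=\set{w\in\W:\gn{\mu}_w=0}.
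$$
By \eqref{eq:distance}, $\W_\mu$ contains the functions $\rho(\cdot,K_i\cup\set{0})$.

First we show that $\W_\mu$ is stable under finite maxima. Let $w_1,w_2\in\W_\mu$ and $w=\max\set{w_1,w_2}$, and define $A_t$ with $u=w_1$. Then $w\leq4w_1$ on $A_t$ and $w=w_2$ outside $A_t$. Two applications of Lemma \ref{lm:slicing} give
$$
\gn{\nu}_w\leq13(\gn{\nu}_{w_1}+\gn{\nu}_{w_2})
$$
for $\nu\in\PP(M;G)$, and by continuity also for $\nu=\mu$. So $w\in\W_\mu$.

Now let $w$ be the pointwise supremum of $\W_\mu$, which is an element of $\W$. We claim that $w\in\W_\mu$. Given $\ep>0$, take $\nu\in\PP(M;G)$ with $\gn{\mu-\nu}<\ep$. By the previous paragraph there is $u\in\W_\mu$ such that $u\geq w/2$ at the finitely many points where $\nu\neq0$. Then $\nu\restricted_{A_t}=\nu$ for all $t$, and Lemma \ref{lm:slicing} with $w'=u$ yields $\gn{\nu}_w\leq13\gn{\nu}_u\leq13\ep$. Thus $\gn{\mu}_w\leq14\ep$, proving the claim.

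Finally, we compare $w$ with the distance to its zero set $Z$. The function
$$
\widetilde w(x)=\inf_{y\in M}\big(2w(y)+\rho(x,y)\big)
$$
belongs to $\W$ and is at most $2w$. By \eqref{eq:monotone} it lies in $\W_\mu$, so $\widetilde w\leq w$. Starting from any $x_0\in M$, we may therefore choose points with
$$
2w(x_{n+1})+\rho(x_n,x_{n+1})\leq\tfrac32w(x_n),
$$
taking $x_{n+1}=x_n$ if $w(x_n)=0$. Then $w(x_n)\leq(3/4)^nw(x_0)$ and $\sum_n\rho(x_n,x_{n+1})\leq6w(x_0)$. By completeness, $(x_n)$ converges to a point of $Z$. Hence $\rho(\cdot,Z)\leq6w$, and $\mu\in\F(E,Z)$ by \eqref{eq:monotone} and \eqref{eq:distance}. Since $w\geq\rho(\cdot,K_i\cup\set{0})$ for all $i$, we have $Z\subset\set{0}\cup\bigcap_iK_i$, and we are done.
\end{proof}

\begin{definition}
For $M$ complete and $\mu\in\F(M;G)$, the \emph{support of $\mu$ modulo $E$}, denoted $\supp_E(\mu)$, is the smallest closed set $K$ such that $\mu\in\F(E,K)$. If $E(x)=\set{0}$ for all $x\neq0$, we call it the \emph{support} of $\mu$.
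\end{definition}

This set exists by Theorem \ref{tm:sets}, and in $\F(M)$ we recover the support of \cite{APPP}.

\begin{remark}
As in the classical case, completeness is necessary whenever $G\neq\set{0}$. Let $(x_n)$ be a non-convergent Cauchy sequence of distinct points and let $g\neq0$. Its even and odd terms form disjoint closed sets $K_0,K_1$, whereas $\lim_ng\delta(x_n)$ lies in $\F_M(K_0;G)\cap\F_M(K_1;G)$ and is non-zero by \eqref{eq:coefficient}.
\end{remark}

\section{The intersection theorem for vector coefficients}

From now on $0<p\leq1$, $(M,d)$ is a complete pointed $p$-metric space and $\rho=d^p$.

\begin{definition}
For a closed linear subspace $Y$ of $\F_p(M;X)$, let
$$
E_Y(x)=\set{v\in X:v\delta(x)\in Y}.
$$
We say that $Y$ is \emph{pointwise} if $Y=\F(E_Y)$, that is, if $Y$ is the closed span of some set of elements of the form $v\delta(x)$.
\end{definition}

For $X=\RR$ the pointwise subspaces are just the closed spans of the sets $\delta(K)$. In general they form a much larger class, for which we have the following result.

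\begin{theorem}\label{tm:fields}
Let $0<p\leq1$, let $M$ be a complete pointed $p$-metric space and let $X$ be a Banach space. The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item for every family $\set{Y_i:i\in I}$ of pointwise subspaces of $\F_p(M;X)$, we have $\bigcap_iY_i=\F(E)$ where $E(x)=\bigcap_iE_{Y_i}(x)$,
\item the intersection of any two pointwise subspaces of $\F_p(M;X)$ is pointwise,
\item $X$ is finite-dimensional or every point of $M\setminus\set{0}$ is isolated.
\end{enumerate}
\end{theorem}

The main case is $X=\RR^n$. There we need maps $f$ that annihilate $E_Y(x)$ at every point $x$ and vary in a controlled way. A $p$-metric space may carry no non-constant Lipschitz functions, so we will use random maps that are Lipschitz on average. We give $\RR^n$ the $\ell_1$ norm when it is the space of coefficients, and the $\ell_\infty$ norm when it acts on them through the scalar product. We write $Q=[-1,1]^n$.

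\begin{lemma}\label{lm:selection}
For all $n$, $p$ and $A\geq1$ there is a constant $A'$ with the following property. Let $(F,d)$ be a finite $p$-metric space. For $x\in F$, let $a(x)\in\RR^n$ and let $K(x)\subset\RR^n$ be a non-empty compact convex symmetric set. Suppose that
\begin{equation}\label{eq:consistent}
K(y)\cup\set{a(y)-a(x)}\subset A\big(K(x)+d(x,y)Q\big)\qquad\text{for all }x,y\in F.
\end{equation}
Then there is a random map $f\colon F\to\RR^n$, with finitely many outcomes, such that for all $x,y\in F$
$$
f(x)\in a(x)+A'K(x)\qquad\text{and}\qquad\EE\norm{f(x)-f(y)}_\infty^p\leq A'd(x,y)^p.
$$
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Constants depend only on $n,p,A$. Put $s_j(x)=\max\set{u_j:u\in K(x)}$ and $s(x)=\max_js_j(x)$. By \eqref{eq:consistent},
\begin{equation}\label{eq:sizes}
s_j(y)\leq A(s_j(x)+d(x,y)),\qquad\norm{a(y)-a(x)}_\infty\leq A(s(x)+d(x,y)).
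\end{equation}

We begin by partitioning the set $\set{s>0}$ at random. Give each point $y$ of this set a label $\lambda=(j,k,m)$, consisting of integers such that
$$
s_j(y)=s(y),\qquad2^k\leq s(y)<2^{k+1},\qquad|a_j(y)-m2^k|\leq2^k.
$$
Let $F_\lambda$ be the set of points with label $\lambda$, and let $r_\lambda=2^k/(2A)$. Call $\lambda$ \emph{admissible} for $x$ if $d(x,F_\lambda)\leq r_\lambda$. In that case \eqref{eq:sizes} gives
\begin{equation}\label{eq:admissible}
r_\lambda\leq s_j(x)\leq s(x)\leq6A^2r_\lambda,\qquad|a_j(x)-m2^k|\leq8A^2r_\lambda.
\end{equation}
Consequently, at most $C$ labels are admissible for any one point.

Order the labels in use arbitrarily and let $\tau$ be uniform in $[0,1]$. If $s(x)>0$, let $\lambda(x)$ be the first label such that $\rho(x,F_\lambda)\leq\tau r_\lambda^p$. It exists, since the label of $x$ qualifies, and it is admissible for $x$. Suppose that $\lambda(x)\neq\lambda(y)$ and that $\lambda$ is the earlier of the two. Then $\min\set{s(x),s(y)}\leq6A^2r_\lambda$, and $\tau r_\lambda^p$ lies between $\rho(x,F_\lambda)$ and $\rho(y,F_\lambda)$. For fixed $\lambda$, the latter event has probability at most $\rho(x,y)/r_\lambda^p$. Summing over the labels admissible for $x$ or $y$, we get
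\begin{equation}\label{eq:cut}
\min\set{s(x),s(y)}^p\cdot\mathbb P\big(\lambda(x)\neq\lambda(y)\big)\leq C\rho(x,y).
\end{equation}

Next, fix the partition and one of its classes $F'=\set{x:\lambda(x)=(j,k,m)}$. Let $H=\set{v\in\RR^n:v_j=0}$. For $x\in F'$ choose $u(x)\in K(x)$ with $u_j(x)=s_j(x)$, and put
$$
K'(x)=K(x)\cap H,\qquad a'(x)=a(x)+\frac{m2^k-a_j(x)}{s_j(x)}\,u(x).
$$
Then $a'_j(x)=m2^k$, and $a'(x)\in a(x)+8A^2K(x)$ by \eqref{eq:admissible}. So for $x,y\in F'$,
$$
K'(y)\cup\set{a'(y)-a'(x)}\subset H\cap17A^3\big(K(x)+d(x,y)Q\big).
$$
The projection $v\mapsto v-v_ju(x)/s_j(x)$ onto $H$ maps $K(x)$ into $2K'(x)$, and by \eqref{eq:admissible} it maps $Q$ into $7A^2(Q\cap H)$. Applying it, we see that $a'-m2^ke_j$ and $K'$ satisfy \eqref{eq:consistent} in $H\cong\RR^{n-1}$ with constant $119A^5$. The induction hypothesis provides a random map $f$ on $F'$ such that
$$
f(x)\in a'(x)+CK'(x)\subset a(x)+CK(x)
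$$
and, conditionally on the partition, $\EE\norm{f(x)-f(y)}_\infty^p\leq C\rho(x,y)$ for $x,y\in F'$.

Do this in every class, and let $f(x)=a(x)$ when $s(x)=0$. By \eqref{eq:sizes}, every outcome satisfies
$$
\norm{f(x)-f(y)}_\infty\leq C\big(\min\set{s(x),s(y)}+d(x,y)\big)
$$
for all $x,y\in F$. This settles the pairs with $\min\set{s(x),s(y)}=0$. Together with \eqref{eq:cut}, it also bounds the contribution of the event that $x$ and $y$ lie in different classes.
\end{proof}

\begin{lemma}\label{lm:annihilator}
Let $Y$ be a closed subspace of $\F_p(M;\RR^n)$ and put $N_x(v)=\dist(v\delta(x),Y)^{1/p}$. Let $x_0\in M$ and $\phi\in E_Y(x_0)^\perp$. Then there is a constant $L$ such that every finite set $F\subset M$ carries a random map $f\colon F\to\RR^n$ satisfying, for all $x,y\in F$ and $v\in\RR^n$,
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\abs{f(x)\cdot v}\leq LN_x(v)$, so that $f(x)$ annihilates $E_Y(x)$,
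\item $\norm{f(x)-\phi}_\infty\leq Ld(x,x_0)$,
\item $\EE\norm{f(x)-f(y)}_\infty^p\leq L\rho(x,y)$.
\end{enumerate}
If $d$ is a metric, there is a Lipschitz map $f\colon M\to\RR^n$ satisfying {\upshape(a)} and {\upshape(b)}.
\end{lemma}

\begin{proof}
The function $N_x$ is a $p$-seminorm with kernel $E_Y(x)$. Consider the compact convex symmetric set
$$
D(x)=\set{u\in\RR^n:\abs{u\cdot v}\leq N_x(v)\text{ for all }v}.
$$
Its support function $h_x$ is the largest seminorm below $N_x$, so $h_x(v)$ is the infimum of $\sum_iN_x(v_i)$ over all decompositions $v=\sum_iv_i$. By Carath\'eodory's theorem $n+1$ summands suffice, whence $h_x\leq N_x\leq(n+1)^{1/p-1}h_x$. In particular $D(x)$ spans $E_Y(x)^\perp$, and after scaling we may assume $\phi\in D(x_0)$. From $N_y(v)^p\leq N_x(v)^p+\norm{v}_1^p\rho(x,y)$ we obtain $h_y(v)\leq C(h_x(v)+d(x,y)\norm{v}_1)$, which means that
\begin{equation}\label{eq:D}
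D(y)\subset C\big(D(x)+d(x,y)Q\big).
\end{equation}

Put $r(x)=d(x,x_0)$ and $K(x)=D(x)\cap r(x)Q$. Using \eqref{eq:D}, choose $a(x)\in CD(x)$ with $\norm{a(x)-\phi}_\infty\leq Cr(x)$. Let us verify \eqref{eq:consistent}. Any $u\in K(y)\cup\set{a(y)-a(x)}$ satisfies
$$
u\in C\big(D(x)+d(x,y)Q\big)\qquad\text{and}\qquad\norm{u}_\infty\leq C\big(r(x)+d(x,y)\big).
$$
If $r(x)\leq d(x,y)$, then $u\in Cd(x,y)Q$. Otherwise write $u=u'+u''$ with $u'\in CD(x)$ and $u''\in Cd(x,y)Q$. Then $\norm{u'}_\infty\leq Cr(x)$, so $u'\in CK(x)$. Thus \eqref{eq:consistent} holds on all of $M$ with one constant, and Lemma \ref{lm:selection} gives (a)--(c).

If $d$ is a metric, we may apply Lemma \ref{lm:selection} with exponent $1$ instead of $p$. As (a) and (b) are convex conditions, the maps $\EE f$ satisfy them, and these maps are Lipschitz with a constant independent of $F$. They are pointwise bounded by (b), so we may take a pointwise cluster point as $F$ increases to $M$.
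\end{proof}

We also need a version of the weighting operation of \cite[Lemma 2.3]{APPP}. Given operators $R(x)$, let $R\nu$ be the function $x\mapsto R(x)\nu(x)$.

\begin{lemma}\label{lm:weights}
Let $F\subset M$ be finite and let $R(x)$, $x\in F$, be random operators between two Banach spaces. Suppose that $\norm{R(x)}^p\leq L$, that $R(x)=0$ whenever $\rho(x,0)>L$, and that $\EE\norm{R(x)-R(y)}^p\leq L\rho(x,y)$. If $\nu$ has a representation of cost $c$ involving only points of $F$, then $\EE\gn{R\nu}\leq(L+L^2)c$.
\end{lemma}

\begin{proof}
A term $g(\delta(x)-\delta(y))$ is sent to
$$
R(x)g\,(\delta(x)-\delta(y))+(R(x)-R(y))g\,\delta(y).
$$
We may assume $\rho(y,0)\leq\rho(x,0)$. If $\rho(y,0)>L$ the expression vanishes. Otherwise its expected group norm is at most $(L+L^2)\gn{g}\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:fields}]
(i)$\Rightarrow$(ii) is trivial.

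(iii)$\Rightarrow$(i): Write $E_i=E_{Y_i}$. Clearly $\F(E)\subset\bigcap_iY_i$, so let $\mu\in\bigcap_iY_i$.

Assume first that every $x\neq0$ is isolated. By \eqref{eq:coefficient}, the map $\nu\mapsto\nu(x)$ extends continuously to $\F_p(M;X)$, and $\mu(x)\in E(x)$ because the spaces $E_i(x)$ are closed. Since $\mu-\mu(x)\delta(x)$ is a limit of finitely supported functions vanishing at $x$, we have $\mu\in\F(E,M\setminus\set{x})$. Theorem \ref{tm:sets} now gives $\mu\in\F(E,\set{0})=\F(E)$.

Assume now that $X=\RR^n$, and let $S=\supp_E(\mu)$. If $E(x)=X$ for all $x\in S$, then $\mu\in\F(E,S)=\F(E)$. Suppose the contrary, and choose $x_0\in S$ at which the codimension $k\geq1$ of $E(x_0)$ is largest. We will show that $x_0\notin S$, a contradiction.

Since $E(x_0)^\perp=\sum_iE_i(x_0)^\perp$, this space has a basis $\phi_1,\ldots,\phi_k$ with $\phi_l\in E_{i_l}(x_0)^\perp$ for suitable $i_l\in I$. Choose $c_1,\ldots,c_k\in\RR^n$ biorthogonal to it. Given a finite set $F\subset M$, let $f_l$ be the random map that Lemma \ref{lm:annihilator} associates to $Y_{i_l}$ and $\phi_l$. All constants below are independent of $F$. By (b), there is a constant $r>0$ such that the matrix $\Gamma(x)=(f_l(x)\cdot c_m)_{l,m}$ satisfies $\norm{\Gamma(x)-\mathrm{Id}}\leq\frac12$ whenever $\rho(x,x_0)\leq2r$. For such $x$, the vectors $b_l(x)=\sum_m(\Gamma(x)^{-1})_{ml}\,c_m$ are biorthogonal to $f_1(x),\ldots,f_k(x)$.

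Let $t$ be uniform in $[r,2r]$, put $U_t=\set{x:\rho(x,x_0)<t}$, and define
$$
R_l(x)v=\begin{cases}(f_l(x)\cdot v)\,b_l(x)&\text{if }x\in U_t\\0&\text{otherwise.}\end{cases}
$$
These operators are uniformly bounded, and $\norm{R_l(x)-R_l(y)}\leq C\sum_m\norm{f_m(x)-f_m(y)}_\infty$ if $x,y\in U_t$. The probability that $U_t$ contains exactly one of $x,y$ is at most $\rho(x,y)/r$. By (c), Lemma \ref{lm:weights} applies to $R_l$ with a constant independent of $F$.

Now let $\nu\in\PP(E,S)$ and $\ep>0$. For each $l$ write $\nu=\sigma_l+\eta_l$, where $\sigma_l\in\PP(E_{i_l})$ and $\eta_l$ has a representation of cost less than $\dist(\nu,Y_{i_l})+\ep$. Take $F$ to contain all points involved. By (a) we have $R_l\sigma_l=0$, so
\begin{equation}\label{eq:small}
\EE\gn{R_l\nu}=\EE\gn{R_l\eta_l}\leq C\big(\dist(\nu,Y_{i_l})+\ep\big).
\end{equation}

We claim that $\nu-\sum_lR_l\nu\in\PP(E,S\setminus U_r)$ for every outcome. If $x\in F\setminus S$, then $\nu(x)\in E(x)$ and all $R_l(x)\nu(x)$ vanish. If $x\in F\cap S\cap U_r$, then $\mathrm{Id}-\sum_lR_l(x)$ is a projection onto $\bigcap_l\ker f_l(x)$. This subspace has codimension $k$ and contains $E(x)$, whose codimension is at most $k$ by the choice of $x_0$. So it equals $E(x)$, and the claim follows.

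Combining the claim with \eqref{eq:small} and letting $\ep\to0$, we obtain
$$
\dist\big(\nu,\F(E,S\setminus U_r)\big)\leq C\sum_{l=1}^k\dist(\nu,Y_{i_l}).
$$
By continuity this holds for all $\nu\in\F(E,S)$, in particular for $\mu$. Hence $\mu\in\F(E,S\setminus U_r)$, and $x_0\notin S$ as announced.

(ii)$\Rightarrow$(iii): Suppose that $X$ is infinite-dimensional and $z\neq0$ is an accumulation point of $M$. Take a biorthogonal system $(u_n,u_n^*)_{n\geq1}$ in $X\times X^*$, scaled so that $\norm{u_n^*}\leq2^{-n}$. Put $\psi=\sum_nu_n^*$ and $v_n=u_{n+1}-u_n$, so that $\psi(u_n)=1$ and $\psi(v_n)=0$. Choose distinct points $x_n\in M\setminus\set{0,z}$ with $\sum_n\gn{v_n}\rho(x_n,z)<\infty$. Then
$$
\mu_N=\sum_{n<N}v_n\delta(x_n)-u_N\delta(z)=-u_1\delta(z)+\sum_{n<N}v_n(\delta(x_n)-\delta(z))
$$
converges to some $\mu$. For $\iota=0,1$, let $Y_\iota$ be the closed span of all the $v_n\delta(x_n)$ and of the $u_N\delta(z)$ with $N\equiv\iota\pmod2$. These subspaces are pointwise, and $\mu\in Y_0\cap Y_1$.

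Each $\xi\in X^*$ acts on coefficients and induces a bounded operator $T_\xi\colon\F_p(M;X)\to\F_p(M)$. We have $T_\psi\mu=-\delta(z)\neq0$. To see that $Y_0\cap Y_1$ is not pointwise, it is therefore enough to check that $\psi(v)=0$ whenever $x\neq0$ and $v\delta(x)\in Y_0\cap Y_1$. If $x\neq z$, this follows from $T_\psi Y_0\subset\RR\delta(z)$. Let $x=z$. For $m\not\equiv\iota\pmod2$, the operator $T_{u_m^*}$ maps $Y_\iota$ into the finite-dimensional space $\lspan\set{\delta(x_n):n\leq m}$, which does not contain $\delta(z)$. So $u_m^*(v)=0$ for all $m$, and again $\psi(v)=0$.
\end{proof}

\section{Applications}

\subsection{Subspaces invariant under Lipschitz weights}

In this subsection $d$ is a metric, while $p\in(0,1]$ remains arbitrary. By Lemma \ref{lm:weights}, every operator-valued Lipschitz map with bounded support induces a bounded operator on $\F_p(M;\RR^n)$. In particular, $h\mu\in\F_p(M;\RR^n)$ and $f\cdot\mu\in\F_p(M)$ are defined for Lipschitz maps $h\colon M\to\RR$ and $f\colon M\to\RR^n$ with bounded support. We call a subspace $Y$ \emph{invariant} if $hY\subset Y$ for all such $h$. Every $f\in\Lip_0(M;\RR^n)$ defines a functional by $\duality{v\delta(x),f}=f(x)\cdot v$, whose norm is at most the Lipschitz constant of $f$.

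\begin{theorem}\label{tm:invariant}
Let $M$ be a complete pointed metric space and $0<p\leq1$. A closed subspace of $\F_p(M;\RR^n)$ is invariant if and only if it is pointwise.
\end{theorem}

For $p=n=1$ this is the predual form of Weaver's theorem. For $p<1$ we will use the result of Albiac and Ansorena \cite{AA} that $\F_p(M)\to\F(M)$ is injective for metric $M$, or equivalently that $\Lip_0(M)$ separates the points of $\F_p(M)$. The Hahn--Banach theorem is replaced by the next lemma.

\begin{lemma}\label{lm:separation}
Let $Y\subset\F_p(M;\RR^n)$ be a closed invariant subspace and let $v_0\delta(x_0)\notin Y$. Then some $f\in\Lip_0(M;\RR^n)$ annihilates $Y$ and satisfies $f(x_0)\cdot v_0\neq0$.
\end{lemma}

\begin{proof}
We may assume $p<1$. Lemma \ref{lm:annihilator} provides a Lipschitz map $f$ satisfying (a) and $f(x_0)\cdot v_0\neq0$. After multiplying it by a cutoff function and scaling, we may assume that $f$ is bounded and $1$-Lipschitz and that $\abs{f(x)\cdot v}\leq N_x(v)$ for all $x,v$. Then $f(0)=0$ and
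\begin{equation}\label{eq:oscillation}
\abs{\duality{\mu',f}}\leq2\norm{\mu'-v\delta(z)}\qquad\text{for all }\mu'\in Y,\ v\in\RR^n,\ z\in M.
\end{equation}

Fix $\mu\in Y$ and $\ep>0$. Write $\mu=\nu+\eta$ with $\nu$ finitely supported and
$$
\eta=\sum_{l=1}^\infty g_l(\delta(x_l)-\delta(y_l)),\qquad c_l=\gn{g_l}\rho(x_l,y_l),\qquad\sum_lc_l<\ep/2.
$$
Let $\kappa$ be the measure obtained by placing mass $c_l$ at both $x_l$ and $y_l$ for each $l$, and a small positive mass at each point where $\nu\neq0$, so that $\kappa(M)\leq\ep$. Choose $r>0$ such that the points where $\nu\neq0$ are more than $4r$ apart. Below, $C$ depends only on $p$.

Suppose that $h\colon M\to[0,1]$ is $\Lambda/r$-Lipschitz, where $\Lambda\geq1$, and that $V=\set{h\neq0}$ is non-empty and has diameter at most $4r$. There is $z\in V$ with $h\nu\in\RR^n\delta(z)$. The terms of $\eta$ with $x_l,y_l\notin V$ are annihilated by $h$. For the others we may assume $y_l\in V$. Modulo $\RR^n\delta(z)$, such a term is sent to
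$$
h(x_l)g_l(\delta(x_l)-\delta(y_l))+(h(x_l)-h(y_l))g_l(\delta(y_l)-\delta(z)),
$$
which has cost at most $(1+(4\Lambda)^p)c_l$. Since $h\mu\in Y$, it follows from \eqref{eq:oscillation} that
\begin{equation}\label{eq:bump}
\abs{\duality{h\mu,f}}\leq C\Lambda\,\kappa(V)^{1/p}.
\end{equation}

We now select closed balls in stages $k=1,2,\ldots$. Let $r_k=r+r/(k+1)$ for $k\geq0$. At stage $k$, select balls of radius $r_k$ one at a time, for as long as there is one whose part not covered by any ball selected earlier has measure greater than $2^{-k}\ep$. At most $2^k$ balls are selected at this stage. When it ends, the uncovered part of every ball of radius $r_k$ has measure at most $2^{-k}\ep$. The latter statement also holds for $k=0$.

If the $j$-th ball is $B(z,r_k)$, take a $k(k+1)/r$-Lipschitz function $\varphi_j\colon M\to[0,1]$ equal to $1$ on it and to $0$ outside $B(z,r_{k-1})$. Put
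$$
h_j=\max\set{0,\varphi_1,\ldots,\varphi_j}-\max\set{0,\varphi_1,\ldots,\varphi_{j-1}}.
$$
Then $h_j$ is $2k(k+1)/r$-Lipschitz, and it vanishes outside $B(z,r_{k-1})$ and on all earlier balls. So $\kappa(h_j\neq0)\leq2^{1-k}\ep$. Let $\Psi_k$ be the sum of the $h_j$ from the first $k$ stages, which is the maximum of the corresponding $\varphi_j$ (or $0$ if there are none). By \eqref{eq:bump} and because $p<1$,
\begin{equation}\label{eq:sum}
\abs{\duality{\Psi_k\mu,f}}\leq C\sum_{i=1}^\infty2^i\,i(i+1)\,(2^{1-i}\ep)^{1/p}\leq C\ep^{1/p}.
\end{equation}

Every point of mass greater than $2^{-k}\ep$ is covered after stage $k$, so $\Psi_k=1$ there. Hence $\Psi_k\nu=\nu$ for large $k$, and $1-\Psi_k$ vanishes at $x_l$ and $y_l$ unless $c_l\leq2^{-k}\ep$. The Lipschitz constant of $(1-\Psi_k)f$ is at most $Lk^2$ for some $L$ independent of $k$. For large $k$ we thus have
$$
\abs{\duality{\mu-\Psi_k\mu,f}}\leq Lk^2\sum_{c_l\leq2^{-k}\ep}c_l^{1/p}\leq Lk^2(2^{-k}\ep)^{1/p-1}\ep,
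$$
which tends to $0$. Now \eqref{eq:sum} gives $\abs{\duality{\mu,f}}\leq C\ep^{1/p}$, and $\ep$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:invariant}]
Pointwise subspaces are clearly invariant. Conversely, let $Y$ be closed and invariant. Let $\mathcal A$ be the set of all $f\in\Lip_0(M;\RR^n)$ with bounded support that annihilate $Y$, and put $Z_f=\set{\mu:f\cdot\mu=0}$ for $f\in\mathcal A$.

We have $Y\subset Z_f$. Indeed, given $\mu\in Y$ and $g\in\Lip_0(M)$, take a Lipschitz function $h$ with bounded support that agrees with $g$ on the support of $f$. Then $\duality{f\cdot\mu,g}=\duality{h\mu,f}=0$, so $f\cdot\mu=0$ by \cite{AA}.

Next, $Z_f=\F(E)$ where $E(x)=\ker f(x)$. One inclusion is clear, so let $\mu\in Z_f$. If $f(x_0)\neq0$, choose $c\in\RR^n$ with $f(x_0)\cdot c=1$. Multiplying $c/\max\set{f\cdot c,\frac12}$ by a cutoff function, we get a Lipschitz map $b\colon M\to\RR^n$ with bounded support such that $f\cdot b=1$ on an open neighbourhood $U$ of $x_0$. Then $\nu-b(f\cdot\nu)\in\PP(E,M\setminus U)$ for every finitely supported $\nu$, and passing to the limit gives $\mu\in\F(E,M\setminus U)$. Thus $\supp_E(\mu)\subset\set{f=0}$. As $E(x)=\RR^n$ on this set, $\mu\in\F(E)$.

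By Theorem \ref{tm:fields}, the space $Z=\bigcap_{f\in\mathcal A}Z_f$ is pointwise, and it contains $Y$. If $v_0\delta(x_0)\notin Y$, then the map given by Lemma \ref{lm:separation}, multiplied by a cutoff function equal to $1$ at $x_0$, belongs to $\mathcal A$ and shows that $v_0\delta(x_0)\notin Z$. Hence $E_Z=E_Y$ and $Y=Z$.
\end{proof}

For $p=1$, taking annihilators gives the following analogue of Whitney's theorem. Let $J\subset\Lip_0(M;\RR^n)$ be a weak$^*$ closed subspace that is stable under multiplication by Lipschitz functions with bounded support. Then $f\in\Lip_0(M;\RR^n)$ belongs to $J$ if and only if for each $x\in M$ there is $g\in J$ with $g(x)=f(x)$. Note also that Theorem \ref{tm:invariant} does not extend to infinite-dimensional coefficients, since the space $Y_0\cap Y_1$ in the proof of Theorem \ref{tm:fields} is invariant.

\subsection{Extreme molecules}

We return to $p$-metric spaces and let $p<1$. A unit vector of a $p$-Banach space is \emph{$p$-extreme} if it is not a sum $\mu_1+\mu_2$ of non-zero vectors with $\norm{\mu_1}^p+\norm{\mu_2}^p=1$. Put
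$$
[x,y]=\set{z\in M:\rho(x,z)+\rho(z,y)=\rho(x,y)}.
$$
With Theorem \ref{tm:sets} at hand, the argument of \cite[Theorem 3.2]{APPP} can be adapted as follows.

\begin{theorem}
Let $0<p<1$, let $M$ be a complete pointed $p$-metric space and let $x\neq y\in M$. Then $(\delta(x)-\delta(y))/d(x,y)$ is $p$-extreme in $\F_p(M)$ if and only if $[x,y]=\set{x,y}$.
\end{theorem}

\begin{proof}
A third point $z\in[x,y]$ splits $\delta(x)-\delta(y)$ as $(\delta(x)-\delta(z))+(\delta(z)-\delta(y))$, which proves necessity. For sufficiency we may change the base point and assume $y=0$. Suppose that $\delta(x)=\mu_1+\mu_2$ with $\gn{\mu_1}+\gn{\mu_2}=\rho(x,0)$. For $0<\ep<1$ let
$$
K_\ep=\set{z:\rho(x,z)+\rho(z,0)\leq\rho(x,0)/(1-\ep)}.
$$
We use the function of Ivakhno, Kadets and Werner for the metric $\rho$ (see \cite[Lemma 3.5]{APPP}). It is a $1$-Lipschitz function $u$ on $(M,\rho)$ with $u(0)=0$ and $u(x)=\rho(x,0)$, such that $a,b\in K_\ep$ whenever $a\neq b$ and $\abs{u(a)-u(b)}\geq(1-\ep)\rho(a,b)$.

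Given $\theta>0$, take a finitely supported $\nu$ with $\gn{\mu_1-\nu}<\theta$, and representations of $\nu$ and $\delta(x)-\nu$ whose total cost is less than $\rho(x,0)+3\theta$. Together they form a representation $\sum_jg_j(\delta(x_j)-\delta(y_j))$ of $\delta(x)$. For $0<t<u(x)$, the $\gn{g_j}$ such that $\set{u>t}$ contains exactly one of $x_j,y_j$ add up to at least $1$. Integration gives
$$
\sum_j\gn{g_j}\abs{u(x_j)-u(y_j)}\geq\rho(x,0).
$$
So the terms with an endpoint outside $K_\ep$ have total cost at most $3\theta/\ep$, and $\dist(\mu_1,\F_M(K_\ep;\RR))\leq\theta+3\theta/\ep$. Letting $\theta\to0$, we see that $\mu_1\in\F_M(K_\ep;\RR)$ for every $\ep$. Since $\bigcap_\ep K_\ep=\set{x,0}$, Theorem \ref{tm:sets} gives $\mu_1=s\delta(x)$ for some $s\in\RR$. Then $\abs{s}^p+\abs{1-s}^p=1$, which forces $s=0$ or $s=1$.
\end{proof}

\end{document}
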